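\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathsf G_2'}
\newcommand{\Ein}{\mathsf{Ein}^{2,3}}
\newcommand{\hEin}{\widehat{\mathsf{Ein}}{}^{2,3}}
\newcommand{\Ann}{\mathsf{Ann}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\tff}{\mathrm{III}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
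\numberwithin{equation}{section}

\title{Closed Geometric Structures and a Milnor--Wood Inequality for the $\G$-Hitchin Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y_e$ be the circle bundle of Euler number $e\geq1$ over a closed oriented surface $S$ of genus $g\geq2$. We study $(\G,\Ein)$-structures on the closed manifold $\RP^2\times Y_e$ whose fibers over $S$ develop onto translates of one standard submanifold. Such structures exist exactly when $e\leq 6g-6$, and all of them are Guichard--Wienhard quotients. For $e=6g-6$, holonomy identifies their moduli space with $\Hit(S,\G)$. No holomorphic or harmonic condition is imposed on the structures. The main ingredient is a sharp Milnor--Wood inequality for a class of Anosov representations into $\G$, with equality exactly on the Hitchin component.
\end{abstract}

\maketitle

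\section{Introduction}

Fix a closed oriented surface $S$ of genus $g\geq2$ and write $\Gamma=\pi_1S$. For a split real simple Lie group $G$, Hitchin \cite{Hit92} found a component $\Hit(S,G)$ of the character variety that generalizes Teichm\"uller space, and asked for its geometric meaning. The answers for $\SL_3\R$, $\PSL_4\R$ and $\SO_0(2,3)$ are given by moduli spaces of geometric structures \cite{CG93,GW08,CTT19}. In general, Guichard and Wienhard \cite{GW12} realized Hitchin representations as holonomies of compact quotients of domains of discontinuity. Their construction does not say how to recognize these quotients among all structures on the same manifold.

For the split group $\G$ of type $G_2$, Evans \cite[Theorem A]{Eva24} identified $\Hit(S,\G)$ with a moduli space of $(\G,\Ein)$-structures on a noncompact $5$-manifold. These structures are required to be cyclic-fibered, compatible and radial. In effect, the three conditions say that the developing map is given by a formula in the $2$-jet of an almost-complex curve. The structures differ from those of \cite{GW12}, and Evans left the geometric description of the latter as an open problem.

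The closest later work is due to Davalo and Evans. In \cite{DE1} they build closed $(\G,\Ein)$-manifolds from the alternating almost-complex curves of Collier--Toulisse \cite{CT23}, and show that for Hitchin holonomy these are the Guichard--Wienhard quotients. The topology of such quotients is studied in \cite{DE0}. As reported in \cite{DE1,BDL26}, the sequel \cite{DE2} shows that many other holonomies of these curves are Anosov, and compares their structures with the domains of discontinuity. These constructions start from a Higgs bundle and produce a structure. Our concern is the converse, for structures that are not assumed to come from a Higgs bundle.

We need one definition. Let $\Ein$ be the projective null cone in the imaginary split octonions $V\cong\R^{3,4}$. A null vector $x$ has an annihilator $\Ann(x)=\{y: x\times y=0\}$, which is an isotropic $3$-plane. If $W\subset V$ has signature $(1,2)$ and is closed under the cross product, we call
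\[
\mathcal T(W)=\bigcup_{x\in W\setminus 0,\ q(x)=0}\PP\Ann(x)\ \cong\ \RP^2\times\mathbb S^1
\]
a \emph{tube}. Any two tubes differ by an element of $\G$. Let $Y_e\to S$ be the oriented circle bundle of Euler number $e$, and put $M_e=\RP^2\times Y_e$. A $(\G,\Ein)$-structure on $M_e$ is \emph{fibered} if its holonomy factors through $\Gamma$ and each fiber of $M_e\to S$ develops diffeomorphically onto a tube. Let $\mathscr M_e$ be the moduli space of marked fibered structures (Definition \ref{def:moduli}).

\medskip\noindent\textbf{Theorem A.} \emph{Let $e\geq1$.
\begin{enumerate}
\item The holonomy $\rho:\Gamma\to\G$ of a fibered structure on $M_e$ is $P_1$-Anosov, and the developing map is a diffeomorphism from the $\Gamma$-cover of $M_e$ onto the Guichard--Wienhard domain $\Omega_\rho$.
\item The holonomy map $\alpha:\mathscr M_e\to\Hom(\Gamma,\G)/\G$ is a homeomorphism onto an open set.
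\item $\mathscr M_e$ is nonempty if and only if $e\leq6g-6$.
\item The holonomy is Hitchin if and only if $e=6g-6$, and $\alpha:\mathscr M_{6g-6}\to\Hit(S,\G)$ is a homeomorphism.
\end{enumerate}}
\medskip

Compared with \cite[Theorem A]{Eva24}, the manifold is closed, the structures are those of Guichard--Wienhard, and the cyclic, compatible and radial requirements are gone. What remains is a condition on each fiber separately. The topology of the manifold then decides whether the holonomy is Hitchin.

Parts (3) and (4) depend on a result about representations alone. A $P_1$-Anosov representation is \emph{timelike} if its boundary map lifts equivariantly to null rays with positive pairwise products. In Section \ref{sec:anosovprelim} we attach to it an integer $n(\rho)\geq0$, the absolute Euler number of a plane bundle over $S$.

\medskip\noindent\textbf{Theorem B.} \emph{Every timelike $P_1$-Anosov representation $\rho:\Gamma\to\G$ satisfies $n(\rho)\leq4g-4$. Equality holds if and only if $\rho$ is Hitchin.}
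\medskip

This is an analogue of the Milnor--Wood inequality and of Goldman's characterization of Fuchsian representations \cite{Gol88}, although $\G$ is not Hermitian. For holonomies of alternating curves, the corresponding bound comes from the holomorphic second fundamental form \cite{CT23}. Below the maximal degree, those holonomies form subsets of positive codimension \cite{DE1}, whereas the hypotheses of Theorems A and B are open conditions on $\rho$.

One would like Theorem A(4) with no hypothesis on the structure. That statement is false: Proposition \ref{prop:example} gives a structure on $M_{6g-6}$ with holonomy in $\SL_2\R\times\SO(2)$. I do not know whether it suffices to assume that the holonomy factors through $\Gamma$.

\subsection{Remarks on the Proofs}
The notion of a fibered structure is modeled on the fibered photon structures of \cite{CTT19}. It amounts to an equivariant family of $3$-planes $W_p$ satisfying a first-order inequality. Existence comes from the curves of \cite{Bar10,CT23} and a maximum principle, which in the Hitchin case is \cite[Proposition A.1]{Eva24}. I claim no novelty for the fact that these curves produce closed manifolds or Anosov representations.

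For an arbitrary family $W_p$, we follow gradient lines of the squared length of the projection of a fixed vector to $W_p$. Gradient estimates of this kind were used by Filip \cite{Fil} and Zhang \cite{Zha} for variations of Hodge structure and cyclic Higgs bundles. Here only the first-order inequality is available.

For Theorem B, each null line carries a circle of flags, and two transverse null lines determine a projectivity between their circles. We compute the holonomy around a triple and obtain a cocycle bounded by $2$. The passage from a bounded cocycle to a boundary map with maximal triples follows the strategy of \cite{BIW10}. We finish with the positivity theorem of Fock--Goncharov \cite{FG06}.

\subsection{Organization}
Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:construct} constructs fibered structures, and Section \ref{sec:converse} proves Theorem A(1). Section \ref{sec:MW} proves Theorem B and completes Theorem A. Section \ref{sec:example} examines the hypotheses.

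\section{Preliminaries}\label{sec:prelim}

\subsection{$\G$ Preliminaries}
Applying the split Cayley--Dickson process to $M_2(\R)$ gives the model
\begin{gather}
V=\mathfrak{sl}_2\R\oplus M_2(\R),\qquad q(A,U)=\det A-\det U,\notag\\
(A,U)\times(A',U')=\big(\tfrac12[A,A']+\tfrac12(U'U^*-UU'^*),\ A'U-AU'\big),\label{eq:model}
\end{gather}
where $*$ is the adjugate. We write $\ip{\cdot}{\cdot}$ for the bilinear form of $q$. The connected group $\G$ is the automorphism group of $\times$. The group $\SL_2\R\times\SL_2\R$ maps to it through $(A,U)\mapsto(gAg^{-1},gUk^{-1})$.

We use the following standard facts; see \cite[\S2.1]{Eva24}. One has $x\times(x\times y)=-q(x)y+\ip xy x$. If $q(x)\neq0$ then $\Ann(x)=\R x$. If $x\neq0$ is null, then $\Ann(x)$ is an isotropic $3$-plane containing $x$. If $q(\nu)=1$, then $J=\nu\times\cdot$ is a complex structure on $\nu^\perp$, and the stabilizer of $\nu$ is $\mathsf{SU}(1,2)$.

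For nonzero null vectors $x,y$,
\begin{equation}\label{eq:ann}
\Ann(x)\cap\Ann(y)=0\iff\ip xy\neq0 .
\end{equation}
Indeed, if $d\ne0$ lies in both annihilators, then $x,y$ lie in the isotropic space $\Ann(d)$. Conversely, if $\ip xy=0$, then $x\times y$ lies in both annihilators, and so does $x$ when $x\times y=0$.

Call a $3$-plane $W\subset V$ \emph{quaternionic} if it has signature $(1,2)$ and is closed under $\times$. The group $\G$ is transitive on these planes, and $\mathfrak{sl}_2\R$ is one of them. Let $C(W)\subset\Ein$ be the circle of null lines in $W$. By \eqref{eq:ann}, the tube $\mathcal T(W)$ is a disjoint union of projective planes indexed by $C(W)$. Each $\Ann(x)$ projects isomorphically onto any positive $3$-plane, so $\mathcal T(W)\cong\RP^2\times\mathbb S^1$.

Let $\hEin$ be the space of null rays. A tuple in $\hEin$ is \emph{timelike} if all its pairwise products are positive. The group $\G$ is transitive on timelike pairs, with stabilizer $\mathsf{GL}_2^+\R$. For $x\in\hEin$, the plane $D_x=\Ann(x)/\R x$ is oriented by the area form $\omega$ with $d\times d'=\omega(d,d')x$. A full flag of $\G$ is a null line $[x]$ together with a point of the circle $\PP(D_x)$. Two flags $X\in\PP(D_x)$ and $Y\in\PP(D_y)$, represented by $d$ and $d'$, are opposite exactly when $\ip xy\neq0$ and
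\begin{equation}\label{eq:beta}
\ip xy\ip d{d'}-\ip x{d'}\ip dy\neq0 .
\end{equation}

\subsection{Anosov and Positive Representations}\label{sec:anosovprelim}
Fix a hyperbolic metric on $S$ and a point $o\in\tilde S$, and identify $\partial\Gamma$ with $\partial\tilde S$. Let $\lambda_p$ be the visual probability measure at $p\in \tilde S$. Let $P_1<\G$ be the stabilizer of a null line. We use three known results.

\begin{enumerate}
\item[(F1)] \cite[Theorem 1.1]{KLP17} Suppose $\xi:\partial\Gamma\to\Ein$ is continuous and $\rho$-equivariant, and that $\xi(s),\xi(t)$ are non-orthogonal for $s\neq t$. Suppose also that whenever $\gamma_no\to t$, every limit of $\rho(\gamma_n)/\|\rho(\gamma_n)\|$ has image $\xi(t)$. Then $\rho$ is $P_1$-Anosov with boundary map $\xi$.
\item[(F2)] \cite[\S8]{GW12} If $\rho$ is $P_1$-Anosov, then $\Gamma$ acts properly discontinuously and cocompactly on $\Omega_\rho=\Ein\setminus\bigcup_t\PP\Ann(\xi(t))$.
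\item[(F3)] \cite[Theorem 1.15]{FG06}, \cite{Lus94} A representation is Hitchin if and only if it has a continuous equivariant positive map from $\partial\Gamma$ to the full flag manifold. The positive triples form a union of components of the space of pairwise opposite triples.
\end{enumerate}

Suppose now that $\rho$ is timelike, so $\xi$ has a continuous equivariant lift $\hat\xi:\partial\Gamma\to\hEin$ with $\ip{\hat\xi(s)}{\hat\xi(t)}>0$ for $s\neq t$. Choose a continuous equivariant map $\nu:\tilde S\to\{q=1\}$ such that
\begin{equation}\label{eq:nu}
\ip{\nu(p)}{\hat\xi(t)}>0\qquad\text{for all $p$ and $t$.}
\end{equation}
One such map is the normalized $\lambda_p$-average of $\hat\xi$, taking unit representatives for an equivariant family of Euclidean norms. Any other has positive product with this one, so the two are joined by normalized segments. Next choose an equivariant field of positive $2$-planes $N_p\subset\nu(p)^\perp$, which is a contractible choice. Since $\G$ is connected, $N$ descends to an orientable plane bundle over $S$. We define $n(\rho)$ to be the absolute value of its Euler number. It is independent of all choices.

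\subsection{The Moduli Space}
Let $\overline M_e\to\tilde S$ be the pullback of $M_e\to S$.

\begin{definition}\label{def:moduli}
A \emph{fibered pair} $(\dev,\rho)$ consists of $\rho\in\Hom(\Gamma,\G)$ and a $\rho$-equivariant local diffeomorphism $\dev:\overline M_e\to\Ein$ that maps each fiber diffeomorphically onto a tube. Pairs are topologized by smooth convergence on compact sets. The space $\mathscr M_e$ is the quotient that identifies two pairs when they differ by an element of $\G$ and a $\Gamma$-equivariant diffeomorphism of $\overline M_e$.
\end{definition}

The diffeomorphism need not preserve fibers. So a point of $\mathscr M_e$ records only the structure and its marking by $\Gamma$.

\section{From Representations to Geometric Structures}\label{sec:construct}

\subsection{The Developing Map}

\begin{lemma}\label{lem:local}
Let $Y$ be a $3$-manifold and $x:Y\to\Ein$ a smooth map. The tautological map $\{(a,\ell):\ell\in\PP\Ann(x(a))\}\to\Ein$ is a local diffeomorphism if and only if $q(dx(v))<0$ for every $v\neq0$.
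\end{lemma}

\begin{proof}
Lift $x$ locally to $V$. Differentiating $x\times y=0$ gives $\dot x\times y+x\times\dot y=0$. So the differential has a kernel at $(a,[y])$ exactly when $dx(v)\times y=0$ for some $v\neq0$. This is impossible if $q(dx(v))\ne0$. If $q(dx(v))=0$, it happens for some $y$ by \eqref{eq:ann}. Finally, a $3$-plane in $\R^{2,3}$ without nonzero null vectors is negative definite.
\end{proof}

Let $p\mapsto W_p$ be a smooth $\rho$-equivariant family of quaternionic planes over $\tilde S$. Denote its derivative along $v\in T_p\tilde S$ by $\phi_v:W_p\to W_p^\perp$. We call the family \emph{admissible} if it has an equivariant time orientation and
\begin{equation}\label{eq:adm}
q(\phi_vx)<0\qquad\text{for all $v\neq0$ and all null $x\in W_p\setminus0$.}
\end{equation}
The time orientation is a choice of component $W_p^+$ of $\{q>0\}\subset W_p$, called the future cone.

Choose a smooth equivariant unit vector $\nu(p)\in W_p^+$, and put $B=\nu^\perp\cap W$. Then $J=\nu\times\cdot$ preserves $B$ and $W^\perp$. Split $W^\perp$ orthogonally and equivariantly into a negative complex line $T$ and a positive complex line $N$. We regard $T,N,B$ as bundles over $S$. The structure group of $\nu^\perp$ is $\mathsf{SU}(1,2)$, so
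\begin{equation}\label{eq:degrees}
\deg T+\deg N+\deg B=0 .
\end{equation}

\begin{proposition}\label{prop:dictionary}
An admissible family defines a fibered pair on $M_e$ with $e=|\deg B|$. Conversely, the fibers of any fibered pair on $M_e$ develop onto the tubes of an admissible family with $|\deg B|=e$.
\end{proposition}

\begin{proof}
The circles $C(W_p)$ form a circle bundle $Y\to S$. Its $\Gamma$-cover maps to $\Ein$, and tangent vectors at $(p,[x])$ map to vectors $\phi_vx+w$ with $w\in x^\perp\cap W_p$. By Lemma \ref{lem:local}, the tautological map from the bundle of tubes to $\Ein$ is a local diffeomorphism exactly when \eqref{eq:adm} holds.

Suppose the family is admissible. Then $Y$ is the unit circle bundle of $B$, via $b\mapsto[\nu+b]$. The bundle of tubes is the pullback of $\PP(\R\oplus N)$ to $Y$. We show in Lemma \ref{lem:sign} that $|\deg T|=2g-2$. Thus $\deg N\equiv\deg B$ modulo $2$, and $\R\oplus N\cong\R\oplus B$ over $S$. Since $B$ becomes trivial on $Y$, the bundle of tubes is $\RP^2\times Y$.

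For the converse, we first check that $W_p$ depends smoothly on $p$. By \eqref{eq:model}, $\mathcal T(W)$ is cut out in $\Ein$ by the quadratic equations $y'\times y''=0$, where $y=y'+y''\in W\oplus W^\perp$. So the space of quadrics vanishing on $\mathcal T(W)$ has a proper stabilizer in $\G$, which contains the stabilizer of $W$. The Lie algebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ of the latter is maximal, and its normalizer preserves $W$. Hence the two stabilizers agree. The quadrics vary smoothly with $p$, and therefore so does $W_p$.

Now \eqref{eq:adm} holds by the first paragraph. The map $M_e\to Y$ is an isomorphism on the fundamental groups of the fibers modulo torsion. So $\pi_1Y$ and $\pi_1Y_e$ are isomorphic extensions of $\Gamma$, and $Y$ is orientable with Euler number $\pm e$. The stabilizer of $W$ acts on $W$ through $\SO(1,2)$, where preserving the orientation of $C(W)$ is the same as preserving the time orientation. Thus the family is admissible.
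\end{proof}

\subsection{Almost-Complex Curves}
An \emph{alternating curve} is an immersion $\nu:\tilde S\to\{q=1\}$ with $J$-invariant negative tangent planes $T$, whose second fundamental form $\sff$ is not identically zero and has values in positive planes. The form $\sff$ is complex bilinear with isolated zeros. Its image extends to a complex line bundle $N$, and $\nu^\perp=T\oplus N\oplus B$ with $B=T\times N$. We need two existence results: equivariant alternating curves exist with $\deg B$ equal to any of $0,\dots,6g-6$, and every Hitchin representation has one with $\deg B=6g-6$. See \cite[Theorems B and 5.11]{CT23}, which build on \cite{Bar10,Lab17}.

\begin{proposition}\label{prop:curves}
If $\nu$ is an equivariant alternating curve with $\deg B>0$, then $W=\R\nu\oplus B$ is an admissible family.
\end{proposition}

\begin{proof}
The planes $W_p$ are quaternionic and time oriented by $\nu$. Give $T,N,B$ the norms $|q|^{1/2}$ and the induced connections, and identify $TS$ with $T$. These connections preserve $J$ and the product $T\times N\to B$. Thus $T\otimes N\otimes B$ is trivial as a Hermitian line bundle with connection.

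Let $\tff_v:N\to B$ be the $B$-component of differentiation along $v$. For a unit vector $b\in B$, we have $\phi_v(\nu+b)=v-\tff_v^*b$ with $v\in T$ and $\tff_v^*b\in N$. So it suffices to prove $\|\tff_v\|<|v|$.

Differentiating $Jn=\nu\times n$ gives $\tff_v(Jn)=v\times n+J\tff_vn$. Hence
\[
\tff_vn=\tfrac12J(v\times n)+\delta_vn,
\]
where the first term is antilinear in $n$, of norm $\frac12|v||n|$, and $\delta_v$ is complex linear. We must show $|\delta|<\frac12$.

We use three components of the flatness of the trivial connection on $V$. The $\Hom(T,B)$-component is $\tff\wedge\sff=0$, which gives $\tff_{Jv}=\tff_vJ$. So $\delta$ has type $(1,0)$. The $\Hom(N,B)$-component is $d^\nabla\tff=0$. So $\delta$ is a holomorphic section of $T^{-1}N^{-1}B\cong B^2$. The $\Hom(B,B)$-component gives $R^B(v,Jv)=2\det(\tff_v)J$. For unit $v$ we have $\det\tff_v=|\delta|^2-\frac14$, so $B$ has curvature $K_B=\frac12-2|\delta|^2$.

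Away from the zeros of $\delta$, the function $u=\log(2|\delta|)$ therefore satisfies
\[
\Delta u=-2K_B=e^{2u}-1\geq2u .
\]
Evaluating at a maximum gives $u\leq0$. If $u$ vanishes somewhere, the strong maximum principle gives $u\equiv0$. Then $K_B\equiv0$, contrary to $\deg B>0$.
\end{proof}

\section{From Geometric Structures to Representations}\label{sec:converse}

In this section, $W$ is an arbitrary admissible family. Let $|\cdot|_p$ be the Euclidean norm obtained by reversing the sign of $q$ on $T_p\oplus B_p$. By cocompactness, $\log|y|_p$ is Lipschitz in $p$, uniformly in $y\ne0$.

For $y\in V$, write $y=y'(p)+y''(p)\in W_p\oplus W_p^\perp$ and set $h_y(p)=q(y'(p))$. Then
\begin{equation}\label{eq:dh}
dy'(v)=\phi_vy'+\phi_v^*y'',\qquad dh_y(v)=2\ip{\phi_vy'}{y''}.
\end{equation}
If $y\in W_p$, then $p$ is a critical point of $h_y$ with Hessian $-2q(\phi_vy)$. If $y\in W_p^\perp$, it is a critical point with Hessian $2q(\phi_v^*y)$.

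In $W_p^\perp\cong\R^{2,2}$, no nonzero vector with $q\leq0$ is orthogonal to a negative $2$-plane. This and compactness give the following estimate. Let $\mathcal C$ be either of the cones $\{q\geq0\}$, $\{q\leq0\}$ in $W$, and suppose $q(\phi_vx)<0$ for all $v\neq0$ and $x\in\mathcal C\setminus0$. Then there is $\varepsilon>0$ such that
\begin{equation}\label{eq:grad}
|\nabla h_y|\geq\varepsilon\,|y'|_p\,|y''|_p\qquad\text{wherever $y'\in\mathcal C$ and $q(y'')\leq0$.}
\end{equation}

\subsection{The Sign of the Family}

\begin{lemma}\label{lem:sign}
We have $q(\phi_vx)<0$ for all $v\neq0$ and all $x\in W_p\setminus 0$ with $q(x)\geq0$. In particular $|\deg T|=2g-2$.
\end{lemma}

\begin{proof}
Fix $v\neq0$. By \eqref{eq:adm} and Finsler's lemma \cite{Fin37}, some form $q\circ\phi_v+\lambda q$ is negative definite on $W_p$. The set of such $\lambda$ is an interval. It omits $0$, because $W_p^\perp$ contains no negative $3$-plane. So the sign of $\lambda$ is locally constant in $v$, hence constant. If $\lambda>0$, the first claim follows. Then $v\mapsto\phi_v\nu$, projected to $T$, is an isomorphism of real bundles $TS\to T$, which gives the second.

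Suppose instead that $\lambda<0$. Then \eqref{eq:grad} holds with $\mathcal C=\{q\leq0\}$. Moreover $\phi_v^*$ sends negative vectors to negative vectors. Otherwise, for some negative $y$, the space $(\phi_v^*y)^\perp\subset W_p$ would contain a $2$-plane with $q\leq0$. Its image under $\phi_v$ would be a negative $2$-plane orthogonal to $y$, which is impossible.

Let $q(y)=-1$. On $\{-1<h_y<0\}$, estimate \eqref{eq:grad} gives $|\nabla h_y|\geq\varepsilon\sqrt{|h_y|(1+h_y)}$. The reciprocal of the right side is integrable in $h_y$. So each gradient line in this region runs through all values in $(-1,0)$ and has an upper endpoint. The endpoint depends continuously on $y$ and on the starting point.

Let $y$ range over the unit circle of $B_o$. Each $h_y$ has a nondegenerate minimum $-1$ at $o$. Choose $p_1\neq o$ so close to $o$ that, for every such $y$, the level curve of $h_y$ through $p_1$ is a small circle around $o$. Let $p(y)$ be the upper endpoint of the gradient line through $p_1$. Then $y\mapsto y'(p(y))$ is continuous and odd, and its values are null. If it never vanished, it would be always future or always past directed, contrary to oddness.

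So $y\in W_{p(y)}^\perp$ for some $y$, and $h_y$ has a nondegenerate maximum at $p(y)$. The gradient flow carries the level circle through $p_1$ onto a small level circle around $p(y)$. The annulus swept out and the two small discs form an embedded sphere in $\tilde S$. This is a contradiction.
\end{proof}

From now on, \eqref{eq:grad} is used with $\mathcal C=\{q\geq0\}$.

\subsection{The Boundary Map}
Call $y\in V$ \emph{good at $p$} if $y'(p)\in W_p^+$ and $q(y''(p))<0$. The function $f_y=\min(q(y'),-q(y''))$ differs from $h_y$ by a constant. Wherever $y$ is good, $|\nabla f_y|\geq\varepsilon f_y>0$.

\begin{lemma}\label{lem:good}
Each nonzero $y\in\overline{W_p^+}$ is good on $\tilde S\setminus\{p\}$, and all its descending gradient lines end at $p$. All vectors in some neighborhood of $\nu(o)$ are good outside one compact disc.
\end{lemma}

\begin{proof}
Suppose $y$ is good on the boundary of a smooth disc $\mathcal U$, and that $\nabla f_y$ points strictly outward there. Flow from $\partial\mathcal U$ along $\nabla f_y/|\nabla f_y|^2$. The function $f_y$ increases, so $y$ stays good. The gradient bound shows that the flow exists for all positive time. The resulting map $\partial\mathcal U\times[0,\infty)\to\tilde S\setminus\operatorname{int}\mathcal U$ is open, and it is proper because $f_y$ increases at unit rate. So it is onto, and $y$ is good outside $\mathcal U$.

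For $y\in\overline{W_p^+}\setminus0$, the function $f_y$ has a nondegenerate minimum $0$ at $p$. We may then take arbitrarily small sublevel discs for $\mathcal U$. For a fixed disc, the hypothesis is open in $y$, which proves the last claim.
\end{proof}

Let $\Lambda$ be the set of null vectors that are good everywhere.

\begin{lemma}\label{lem:closed}
Let $y\neq0$ be null.
\begin{enumerate}
\item If $y'(p)\in\overline{W_p^+}$ for all $p$, then $y\in\Lambda$ or $y\in W_p$ for some $p$.
\item If $y_n\to y$, and on each compact set $y_n$ is good for all large $n$, then $y\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $y\notin\Lambda$, then $h_y\geq0$ has a zero $p$, which is a critical point. By \eqref{eq:grad}, $y''(p)=0$ or $y'(p)=0$. Suppose $y'(p)=0$. The vector $y$ is not orthogonal to the negative plane $\{\phi_v\nu\}$, so $dy'(v)=\phi_v^*y\neq0$ for some $v$. Then $y'$ leaves the closed future cone in one of the directions $\pm v$, a contradiction.

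(2) Part (1) applies. If $y\in W_p$, then $h_y$ has a nondegenerate minimum at $p$. So $h_{y_n}$ has a critical point near $p$ for large $n$, which contradicts goodness.
\end{proof}

\begin{proposition}\label{prop:anosov}
The representation $\rho$ is timelike $P_1$-Anosov, and $\hat\xi(t)$ is good everywhere for each $t$. In particular $n(\rho)=|\deg N|$.
\end{proposition}

\begin{proof}
We write $\asymp$ for comparison up to uniform multiplicative constants.

\emph{Step 1: descending lines are uniform quasi-geodesics.} By Lemma \ref{lem:closed}(2), $\Lambda\cup\{0\}$ is closed. Compactness then gives
\begin{equation}\label{eq:compare}
h_y(p)^{1/2}\asymp\ip y{\nu(p)}\asymp|y|_p\qquad(y\in\Lambda).
\end{equation}
So $\log h_y$ is coarsely Lipschitz, while it decreases at a definite rate along descending gradient lines. These lines are therefore uniform quasi-geodesic rays.

For $y=\nu(p_0)$, put $r=\operatorname{arccosh}\sqrt{h_y}$. By \eqref{eq:grad}, $|\nabla r|\geq\varepsilon/2$ away from $p_0$. By Lemma \ref{lem:good}, $r(p)\geq\varepsilon\, d(p,p_0)/2$. Hence, as $p_0\to\infty$, every limit of $\nu(p_0)/|\nu(p_0)|_o$ is null, and it lies in $\Lambda$ by Lemma \ref{lem:closed}(2). Compactness now gives $h_y(p)^{1/2}\asymp|y|_p$ for the vectors $y=\nu(p_0)$ as well. Their descending lines are thus uniform quasi-geodesic segments ending at $p_0$.

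\emph{Step 2: endpoints.} For $t\in\partial\Gamma$, let $\Lambda_t$ consist of the $y\in\Lambda$ all of whose descending rays end at $t$. Gradient lines depend continuously on $y$. By Step 1 and the Morse lemma, the set $\{(t,y):y\in\Lambda_t\}$ is closed in $\partial\Gamma\times(V\setminus0)$. For the same reason, every limit of $\nu(p)/|\nu(p)|_o$ as $p\to t$ lies in $\Lambda_t$.

If $y\in\Lambda_t$, then $|y|_p\to0$ along geodesic rays to $t$. Conversely, $|y|_{p_n}\to0$ implies $p_n\to t$. Otherwise infinitely many of the descending rays from the $p_n$ meet a fixed compact set, which bounds $h_y(p_n)$ from below along a subsequence.

We claim that
\begin{equation}\label{eq:orth}
y\in\Lambda_t,\quad z\in\Lambda,\quad \ip yz=0\quad\Longrightarrow\quad z\in\Lambda_t .
\end{equation}
For $\eta>0$, the vector $z+\eta y$ is in $\Lambda$. Along any of its descending rays, $\ip{z+\eta y}{\nu}\to0$. Both terms are positive, so $|y|_p\to0$ by \eqref{eq:compare}, and the ray ends at $t$. Letting $\eta\to0$ proves \eqref{eq:orth}.

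\emph{Step 3: $\Lambda_t$ is a single ray.} There is $R$ with the following property. If $y\in\Lambda_t$, $d(p_0,p)\geq R$, and the angle at $p_0$ between $p$ and $t$ is at least $\pi/2$, then
\begin{equation}\label{eq:product}
\ip y{\nu(p)}\asymp|y|_{p_0}\,|\nu(p)|_{p_0}.
\end{equation}
If not, translate $p_0$ into a compact set and pass to a limit. This gives orthogonal vectors in $\Lambda_t$ and $\Lambda_{t'}$ with $t\neq t'$, contrary to \eqref{eq:orth}.

Let $y,z\in\Lambda_t$. Both decay toward $t$, so $\ip yz=0$. Given any two points of $\tilde S$, we can choose $p_0$ far enough toward $t$ that \eqref{eq:product} applies to both. Hence $\ip y{\nu(p)}/\ip z{\nu(p)}$ is bounded above and below on $\tilde S$. By \eqref{eq:compare}, $(y-\eta z)'$ is everywhere in the future cone for small $\eta>0$.

Take the largest $\eta$ for which $(y-\eta z)'$ is everywhere in the closed future cone, and suppose $y-\eta z\neq0$. This null vector is orthogonal to $z$. It lies in no $W_p$, since $z$ has positive product with every nonzero vector of $\overline{W_p^+}$. By Lemma \ref{lem:closed}(1) and \eqref{eq:orth}, it lies in $\Lambda_t$. The previous paragraph, applied to $y-\eta z$ and $z$, contradicts the maximality of $\eta$. So $y=\eta z$.

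Set $\hat\xi(t)=\Lambda_t$. This map is continuous and equivariant. Its pairwise products are nonzero by \eqref{eq:orth}. They are positive because $\hat\xi(t)$ is a limit of the rays $\R_+\nu(p)$.

\emph{Step 4: dynamics.} Let $\gamma_no\to t$ and $\rho(\gamma_n)/\|\rho(\gamma_n)\|\to A$. The norms diverge by Step 1, so $A$ has isotropic image. Let $O$ be the neighborhood of $\nu(o)$ from Lemma \ref{lem:good}. For $y\in O$, the vector $\rho(\gamma_n)y$ is good outside a disc that leaves every compact set. So $A(O)\subset\Lambda\cup\{0\}$.

Since $\Lambda$ contains no pair of opposite vectors and $A\neq0$, we have $A\nu(o)\neq0$. Thus $A\nu(o)\in\Lambda_t$ by Step 2, and $A(O)\subset\Lambda_t\cup\{0\}$ by \eqref{eq:orth}. So $A$ has image $\xi(t)$, and (F1) applies. Finally, $\nu$ satisfies \eqref{eq:nu}, so $n(\rho)=|\deg N|$.
\end{proof}

\subsection{The Domain of Discontinuity}

\begin{proof}[Proof of Theorem A(1)]
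Propositions \ref{prop:dictionary} and \ref{prop:anosov} give the Anosov property. By Lemma \ref{lem:good}, lines in $C(W_p)$ and $C(W_{p'})$ are non-orthogonal for $p\neq p'$. They are also non-orthogonal to every $\xi(t)$. By \eqref{eq:ann}, $\dev$ is injective with image in $\Omega_\rho$.

The image is open. It is closed in $\Omega_\rho$, because it is the orbit of a compact set under a proper action. The complement of $\Omega_\rho$ is an embedded $\RP^2$-bundle over a circle. It has topological codimension two, so $\Omega_\rho$ is connected. Hence the image is $\Omega_\rho$.
\end{proof}

\begin{remark}
The fiber of the Guichard--Wienhard quotient for Hitchin holonomy is reported in \cite{DE1} as $\mathsf{Ein}^{2,1}=(\mathbb S^2\times\mathbb S^1)/\pm$. Our answer, $\RP^2\times\mathbb S^1$, is a different quotient of $\mathbb S^2\times\mathbb S^1$. As a check, $\Omega_\rho$ contains a plane $\PP\Ann(x)$, whose projective lines are essential already in $\PP V$. So $\pi_1\Omega_\rho$ has $2$-torsion, whereas $\pi_1\mathsf{Ein}^{2,1}=\Z$. Our proofs do not use \cite{DE0,DE1,DE2}.
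\end{remark}

\section{The Milnor--Wood Inequality}\label{sec:MW}

\subsection{The Holonomy of a Triple}
For a timelike pair $(x,y)$, define $\pi_{xy}:\PP(D_x)\to\PP(D_y)$ by sending a flag to the unique flag not opposite to it. Thus $\pi_{yx}=\pi_{xy}^{-1}$. For a timelike triple $(x_1,x_2,x_3)$, write $\pi_{ij}=\pi_{x_ix_j}$. The \emph{holonomy} of the triple is the map $\pi_{31}\pi_{23}\pi_{12}$ of $\PP(D_{x_1})$. On the universal cover of an oriented projective line, $X+1$ denotes the translate of $X$ by the positive deck generator.

\begin{lemma}\label{lem:triple}
Each $\pi_{xy}$ is an orientation-preserving projective map. Timelike triples form a connected space. Their holonomy has a continuous $\G$-invariant lift $H=H_{123}$ to the universal cover of $\PP(D_{x_1})$ such that:
\begin{enumerate}
\item $X-1<H(X)<X+2$ for all $X$;
\item $H_{123}H_{132}(X)=X+1$;
\item the set of $(x_1,x_2,x_3,X)$, with $X\in\PP(D_{x_1})$, such that $H(X)>X+1$ is connected.
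\end{enumerate}
\end{lemma}

\begin{proof}
Write $(w;u)$ for the matrix with rows $w,u\in\R^2$, and $[w,u]$ for its determinant. In the model \eqref{eq:model}, we may normalize
\[
x_1=\left(\begin{pmatrix}0&1\\0&0\end{pmatrix},0\right),\quad
x_2=\left(\begin{pmatrix}c&a\\-1&-c\end{pmatrix},(w;u)\right),\quad
x_3=\left(\begin{pmatrix}0&0\\-1&0\end{pmatrix},0\right),
\]
where $a=c^2+[w,u]$. Then $\ip{x_1}{x_2}=\ip{x_1}{x_3}=\frac12$ and $\ip{x_2}{x_3}=\frac a2$. So the parameters range over the connected set $\{a>0\}$.

The planes $D_{x_1}$ and $D_{x_3}$ are represented by the vectors $(0,(m;0))$ and $(0,(0;m))$, with $m\in\R^2$. By \eqref{eq:beta}, $\pi_{13}$ is the identity in these coordinates. It is induced by a rotation in the first $\SL_2\R$ factor that sends $x_1$ to $x_3$, so it preserves orientation.

The plane $D_{x_2}$ is represented by $\Ann(x_2)\cap x_1^\perp$. This consists of the vectors
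\[
\left(\begin{pmatrix}c'&a'\\0&-c'\end{pmatrix},(w';m)\right),\qquad
c'=[m,u],\quad a'=cc'+[w,m],\quad w'=c'u-cm .
\]
Indeed, the second component of \eqref{eq:model} gives $w'=c'u-cm$ and $[w,u]m=c'w+(a'-cc')u$. These equations force the displayed values when $[w,u]\neq0$, and the general case follows by continuity.

By \eqref{eq:beta}, $\pi_{12}$ is $m\mapsto m$ and $\pi_{23}$ is $m\mapsto aw'-a'w$. The holonomy is therefore represented by
\[
k(m)=a^{-3/2}\big([m,u](au-cw)+[m,w]w-acm\big).
\]
With $\tau=c/\sqrt a$, we read off
\[
\operatorname{tr}k=\tau^3-3\tau,\qquad a^{3/2}[m,km]=[m,w]^2-c[m,w][m,u]+a[m,u]^2 .
\]
The discriminant of $[m,km]$ is $(\operatorname{tr}k)^2-4\det k$. By the second formula it equals $(\tau^2-4)(\tau^2-1)^2$. Hence $\det k=1$.

Let $\theta$ be the angle from $m$ to $km$. For $|\tau|\leq2$ we have $[m,km]\geq0$, and we take $\theta\in[0,\pi]$. For $\tau\geq2$ the eigenvalues of $k$ are positive, and we take $\theta\in(-\pi,\pi)$. For $\tau\leq-2$ they are negative, and we take $\theta\in(0,2\pi)$. These choices agree at $\tau=\pm2$. They define a continuous lift $H(X)=X+\theta/\pi$ satisfying (1). It is invariant under the connected stabilizer of $(x_1,x_3)$, so it extends to all timelike triples.

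When $k$ is elliptic, $H_{123}$ and $H_{132}$ lift inverse maps, and both have translation number in $(0,1)$. This proves (2) for such triples, and then for all triples by connectedness.

Finally, $\theta>\pi$ occurs only for $\tau<-2$. There it occurs on one of the two open arcs bounded by the eigenlines of $k$. The set $\{\tau<-2\}$ is given by $c<0$ and $-c^2<[w,u]<-\frac34c^2$, so it is connected. This proves (3).
\end{proof}

\begin{definition}
A triple of flags $X_i\in\PP(D_{x_i})$ over a timelike triple is \emph{maximal} if there are lifts $X$, $Y$, $Z$ of $X_1$, $\pi_{21}X_2$, $\pi_{31}X_3$ with
\begin{equation}\label{eq:max}
Y<X<Z<H(Y)-1 .
\end{equation}
\end{definition}

Since $H(Y)-1<Y+1$, a maximal triple is pairwise opposite, and $(\pi_{21}X_2,X_1,\pi_{31}X_3)$ is positively ordered. The space of maximal triples is connected. Indeed, it lies over the set in Lemma \ref{lem:triple}(3), with $Y$ and then $Z$ ranging over nonempty open intervals.

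\subsection{A Bounded Cocycle}
Let $\rho$ be timelike $P_1$-Anosov, with $\hat\xi,\nu,N$ as in Section \ref{sec:anosovprelim}. The circles $\TT_t=\PP(D_{\hat\xi(t)})$ form a torus $\TT\to\partial\Gamma$ on which $\Gamma$ acts.

If $\ip x{\nu(p)}>0$, orthogonal projection identifies $D_x\cong\Ann(x)\cap\nu(p)^\perp$ with $N_p$. This gives an equivariant map $\tilde S\times\TT\to\PP(N)$. Let $\tilde\Gamma$ be the fundamental group of the circle bundle $\PP(N)\to S$. It is a central extension of $\Gamma$ with Euler number $\pm2n(\rho)$. Pulling back the universal cover of $\PP(N)$ gives a $\Z$-cover $\tilde\TT\to\TT$ with a $\tilde\Gamma$-action. A generator of the center acts by $X\mapsto X+1$.

\begin{lemma}\label{lem:lifts}
The maps $\pi_{st}:\TT_s\to\TT_t$ have continuous $\tilde\Gamma$-equivariant lifts to $\tilde\TT$ with
\[
\tilde\pi_{21}\tilde\pi_{12}(X)=X+1,\qquad \tilde\pi_{31}\tilde\pi_{23}\tilde\pi_{12}(X)=H(X)+1 .
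\]
\end{lemma}

\begin{proof}
Let $\mathcal H=\{x\in\hEin:\ip x{\nu(o)}>0\}$. The positive $3$-plane $\R\nu(o)\oplus N_o$ identifies $\mathcal H$ with the product of an open hemisphere of $\mathbb S^2$ and $\mathbb S^3$. A pair is timelike exactly when its distance in $\mathbb S^2$ is less than its distance in $\mathbb S^3$. Radial contraction of the hemisphere does not increase distances. So timelike tuples in $\mathcal H$ deformation retract onto tuples of distinct points in $\mathbb S^3$. In particular, the space of pairs is simply connected and the space of triples is connected.

Trivialize $\PP(D)$ over $\mathcal H$ by $\PP(N_o)$. Then $\pi_{xy}$ has a continuous lift, and there are constant integers $i,j$ with $\tilde\pi_{21}\tilde\pi_{12}=\mathrm{id}+i$ and $\tilde\pi_{31}\tilde\pi_{23}\tilde\pi_{12}=H+j$. Composing the holonomies in the two directions and using Lemma \ref{lem:triple}(2) gives $3i=2j+1$. So $i$ is odd. Changing the lift changes $i$ by any even integer, so we can arrange $i=j=1$.

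Restrict to the curve $\hat\xi$. Pairs of distinct points of $\partial\Gamma$ form a connected space, so the continuous lift with $i=1$ is unique there. It is therefore equivariant.
\end{proof}

For $X\in\tilde\TT_s$ and $Y\in\tilde\TT_t$ with $s\neq t$, define
\[
m(X,Y)=\begin{cases}k&\text{if }Y+k<\tilde\pi_{st}X<Y+k+1,\\ k-\frac12&\text{if }\tilde\pi_{st}X=Y+k,\end{cases}\qquad k\in\Z .
\]
This function is $\tilde\Gamma$-invariant. It is antisymmetric by Lemma \ref{lem:lifts}, and $m(X+1,Y)=m(X,Y)+1$. Hence
\[
\mathbf c(X_1,X_2,X_3)=m(X_1,X_2)+m(X_2,X_3)+m(X_3,X_1)
\]
descends to an alternating $\Gamma$-invariant cocycle on triples in $\TT$ over distinct points.

\begin{lemma}\label{lem:bound}
We have $|\mathbf c|\leq2$, and $\mathbf c=2$ exactly on maximal triples.
\end{lemma}

\begin{proof}
Put $k_{ij}=\lceil m(X_i,X_j)\rceil$, so that $\tilde\pi_{ij}X_i\geq X_j+k_{ij}$. Composing these inequalities gives
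\[
X_1+k_{12}+k_{23}+k_{31}\leq H(X_1)+1<X_1+3 .
\]
Thus $\mathbf c\leq k_{12}+k_{23}+k_{31}\leq2$, and alternation gives the lower bound.

Equality holds exactly when the three values of $m$ are integers with sum $2$. Equivalently, suitable lifts satisfy $\tilde\pi_{12}X_1>X_2$, $\tilde\pi_{23}X_2>X_3$ and $\tilde\pi_{31}X_3>X_1+2$. This is \eqref{eq:max} with $X=X_1$, $Y=\tilde\pi_{12}^{-1}X_2$ and $Z=\tilde\pi_{31}X_3-2$.
\end{proof}

\subsection{The Inequality}
The action of $\Gamma$ on $\partial\Gamma$, with the Lebesgue measure class, is amenable \cite[\S4.3]{Zim84}. So there is a measurable equivariant family of probability measures $\mu_t$ on the circles $\TT_t$. Fix any such family and put
\[
\bar{\mathbf c}(t_1,t_2,t_3)=\int\mathbf c\ d\mu_{t_1}d\mu_{t_2}d\mu_{t_3}.
\]
Positively ordered triples in $\partial\Gamma$, modulo $\Gamma$, form a copy of $\Gamma\backslash\PSL_2\R$. Let $\kappa$ be the mean of $\bar{\mathbf c}$ for the Haar probability measure.

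\begin{proposition}\label{prop:mean}
We have $|\kappa|=2n(\rho)/(4g-4)$. In particular $n(\rho)\leq4g-4$.
\end{proposition}

\begin{proof}
The function $F(p_1,p_2,p_3)=\int\bar{\mathbf c}\ d\lambda_{p_1}d\lambda_{p_2}d\lambda_{p_3}$ is a continuous alternating $\Gamma$-invariant cocycle on $\tilde S$. We first identify its class in $H^2(S;\R)$.

Let $\mu=\int\mu_t\,d\lambda_o(t)$, and lift it to a compactly supported probability measure $\tilde\mu$ on $\tilde\TT$. The function $m$ is bounded on compact sets, as one sees from Lemma \ref{lem:bound} by choosing a third point over a distant base point. So we may define
\[
f(\gamma_1,\gamma_2)=\int m\ d(\gamma_1\tilde\mu)\,d(\gamma_2\tilde\mu).
\]
This is an invariant antisymmetric cochain on $\tilde\Gamma$. It increases by $1$ when $\gamma_1$ is multiplied by the central generator, and its coboundary is $F(\gamma_1o,\gamma_2o,\gamma_3o)$. Thus $F$ represents the real Euler class of $\tilde\Gamma$ up to sign, and $|\ip{[F]}{[S]}|=2n(\rho)$.

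Let $\Delta$ be a positively oriented geodesic triangle with vertices $p_1,p_2,p_3$. By Thurston's smearing construction \cite[Chapter 6]{Thu},
\[
\int_{\Gamma\backslash\PSL_2\R}F(ap_1,ap_2,ap_3)\,da=\ip{[F]}{[S]}\,\frac{\operatorname{Area}\Delta}{\pi(4g-4)} .
\]
By Fubini's theorem, the left side equals $\kappa\int\mathrm{or}\ d\lambda_{p_1}d\lambda_{p_2}d\lambda_{p_3}$, where $\mathrm{or}=\pm1$ is the cyclic orientation. Let the vertices tend to three distinct ideal points. The left side tends to $\kappa$ and the area tends to $\pi$. The inequality now follows from $|\kappa|\leq2$.
\end{proof}

\subsection{The Case of Equality}

\begin{proposition}\label{prop:section}
Suppose $n(\rho)=4g-4$. Then the support $\Sigma$ of $\mu$ is the graph of a continuous equivariant section of $\TT\to\partial\Gamma$. For one orientation of $\partial\Gamma$, this section takes positively ordered triples to maximal triples.
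\end{proposition}

\begin{proof}
Orient $\partial\Gamma$ so that $\kappa=2$. Then $\mu^3$-almost every triple over positively ordered points is maximal. The set $\Sigma$ is compact and $\Gamma$-invariant, and it projects onto $\partial\Gamma$.

\emph{Points of $\Sigma$ in different fibers are opposite.} Suppose that $X_1,X_2\in\Sigma$ lie in different fibers and are not opposite. Choose $X_0,X_3\in\Sigma$ so that $(X_1,X_0,X_2,X_3)$ lies over a positively ordered quadruple. Approximate it by quadruples whose ordered subtriples are all maximal.

Along the approximation, let $X$ lift $X_1$, and let $Y\in(X-1,X)$ lift $\pi_{21}X_2$. Applying \eqref{eq:max} to $(X_1,X_2,X_3)$ and to $(X_1,X_0,X_2)$ gives
\[
X<H_{123}(Y)-1,\qquad Y+1<H_{102}(X)-1 .
\]
In the limit along a subsequence, $Y=X-1$ or $Y=X$. Then $H_{123}(X)\geq X+2$ or $H_{102}(X)\geq X+2$, contrary to Lemma \ref{lem:triple}(1).

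The cocycle $\mathbf c$ is locally constant near pairwise opposite triples. So every triple in $\Sigma$ over positively ordered points is maximal.

\emph{Each fiber of $\Sigma$ is a point.} Let $(t_1,t_2,t_3)$ be positively ordered, and take $X_1,X_1'\in\Sigma_{t_1}$, $X_2\in\Sigma_{t_2}$, $X_3\in\Sigma_{t_3}$. Both $X_1$ and $X_1'$ lie in the open arc from $\pi_{21}X_2$ to $\pi_{31}X_3$. Consider their distance in the Hilbert metric of this arc. It is a continuous invariant function of $(X_1,X_1',X_2,X_3)$. Since $\Gamma$ is cocompact on triples, it attains a maximum.

At a maximizing configuration, choose $X_0\in\Sigma$ over a point between $t_1$ and $t_2$. The triples $(X_1,X_0,X_2)$ and $(X_1',X_0,X_2)$ are maximal. So $\pi_{01}X_0$ lies strictly between $\pi_{21}X_2$ and each of $X_1,X_1'$. Replacing $X_2$ by $X_0$ therefore shrinks the arc, which strictly increases the distance unless $X_1=X_1'$. The maximum must be $0$.

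Thus $\Sigma$ is a graph. It is compact, so the section is continuous.
\end{proof}

\begin{proof}[Proof of Theorem B]
The inequality is Proposition \ref{prop:mean}. Let $\rho_0$ be Hitchin. It has an alternating curve with $\deg B=6g-6$ and $\deg T=2-2g$. By Propositions \ref{prop:curves} and \ref{prop:anosov} and by \eqref{eq:degrees}, $\rho_0$ is timelike with $n(\rho_0)=4g-4$.

Apply Proposition \ref{prop:section} to $\rho_0$, taking for $\mu_t$ the Dirac mass at its positive boundary map. This shows that some maximal triple is a positive triple of flags. The maximal triples form a connected set of pairwise opposite triples. By (F3), all of them are positive.

Now let $n(\rho)=4g-4$. Proposition \ref{prop:section} gives a continuous equivariant map $\sigma$ to the flag manifold that sends ordered triples to positive triples. Fix $t_\infty\in\partial\Gamma$. For $t\neq t_\infty$, write $\sigma(t)=u(t)X_0$, where $X_0$ is a fixed flag opposite to $\sigma(t_\infty)$ and $u(t)$ lies in the unipotent radical of the stabilizer of $\sigma(t_\infty)$.

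For $t<t'$, the element $u(t)^{-1}u(t')$ lies in a torus conjugate of Lusztig's totally positive semigroup. These conjugates are four disjoint open sets. By connectedness, the same one occurs for all $t<t'$. Hence every ordered tuple has positive image, and $\rho$ is Hitchin by (F3).
\end{proof}

\subsection{The Holonomy Map}

\begin{proof}[Proof of Theorem A(2)--(4)]
The map $\alpha$ is continuous. Two fibered pairs with the same holonomy $\rho$ are equivariant diffeomorphisms onto $\Omega_\rho$, so they are equivalent. Thus $\alpha$ is injective.

Let $(\dev_0,\rho_0)$ be a fibered pair. As in the Ehresmann--Thurston principle, for $\rho$ near $\rho_0$ there are smooth maps $g_\rho:\tilde S\to\G$ with $g_\rho(\gamma p)=\rho(\gamma)g_\rho(p)\rho_0(\gamma)^{-1}$. They converge smoothly on compact sets to the identity as $\rho\to\rho_0$. On the fiber over $p$, put $\dev_\rho=g_\rho(p)\circ\dev_0$. This map is $\rho$-equivariant and takes fibers to tubes. By cocompactness, it is a local diffeomorphism for $\rho$ near $\rho_0$. Hence $\alpha$ is open, which proves (2).

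Propositions \ref{prop:dictionary} and \ref{prop:curves} give fibered structures for $1\leq e\leq6g-6$. They also give one on $M_{6g-6}$ for every Hitchin representation. Conversely, for any fibered structure on $M_e$, equation \eqref{eq:degrees}, Lemma \ref{lem:sign}, Proposition \ref{prop:anosov} and Theorem B give
\[
e=|\deg B|\leq|\deg T|+|\deg N|=2g-2+n(\rho)\leq6g-6 .
\]
This proves (3). If $e=6g-6$, then $n(\rho)=4g-4$, so $\rho$ is Hitchin.

Finally, if $\rho$ is Hitchin, then part (1) gives $M_e\cong\Gamma\backslash\Omega_\rho\cong M_{6g-6}$. The torsion subgroup of $H_1(M_e;\Z)$ has order $2e$, so $e=6g-6$. Together with (2), this proves (4).
\end{proof}

\section{An Explicit Example in the Fuchsian Case}\label{sec:example}

In Theorem A(4), it is enough that the holonomy factor through $\Gamma$ and that each fiber develop \emph{into} a tube. Each fiber then covers its tube with some degree $k$. The proof of Proposition \ref{prop:dictionary} gives an admissible family with $|\deg B|=ke$, so $k=1$ when $e=6g-6$. The condition on the holonomy, however, cannot be dropped.

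\begin{proposition}\label{prop:example}
There is a $(\G,\Ein)$-structure on $M_{6g-6}$ in which every fiber develops into a tube and the holonomy lies in $\SL_2\R\times\SO(2)$. The holonomy of the circle fiber has order $6$.
\end{proposition}

\begin{proof}
Let $R=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and define $x:\SL_2\R\to\Ein$ by $x(U)=[URU^{-1},U]$. This map is equivariant under $\SL_2\R\times\SO(2)$. Write a tangent vector at the identity as $sR+\sigma$, with $\sigma$ symmetric and traceless. Its image $(2\sigma R,sR+\sigma)$ has $q=3\det\sigma-s^2$, which is negative definite. So Lemma \ref{lem:local} applies.

Let $j:\Gamma\to\SL_2\R$ lift a Fuchsian representation, and let $C_6<\SO(2)$ have order $6$. We obtain a structure with holonomy group $j(\Gamma)\times C_6$ on an $\RP^2$-bundle over $Y=j(\Gamma)\backslash\SL_2\R/C_6$. The circle bundle $j(\Gamma)\backslash\SL_2\R$ has Euler number $\pm(g-1)$, so $Y\cong Y_{6g-6}$. By \eqref{eq:model}, the circle $x(U\,\SO(2))$ is $C(W)$ for the quaternionic plane $W=\R\,URU^{-1}\oplus U\operatorname{span}(I,R)$. Thus the fibers develop into tubes.

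It remains to identify the $\RP^2$-bundle. Project $\Ann(x(U))$ to the positive $3$-plane $\R\,URU^{-1}\oplus\{U\sigma\}$. An element $k\in C_6$ acts on the coordinate $\sigma$ by conjugation. So the bundle is $\PP(\R\oplus L^2)$, where $L$ is the complex line bundle over $Y$ associated with $C_6\subset \SO(2)$. The oriented rank three bundle $\R\oplus L^2$ has $w_2=0$, so it is trivial over the $3$-manifold $Y$.
\end{proof}

The question left open is whether every $(\G,\Ein)$-structure on $M_{6g-6}$ whose holonomy factors through $\Gamma$ is Hitchin. Theorem B makes no assumption on fibers. The tubes are needed to obtain the Anosov property and to compare $e$ with $n(\rho)$. Without them, bounding $e$ resembles the problem of Gromov--Lawson--Thurston \cite{GLT88} on flat conformal circle bundles, which the methods above do not address.

\begin{thebibliography}{CTT19}

\bibitem[Bar10]{Bar10} D. Baraglia, \emph{$G_2$ geometry and integrable systems}, thesis, Oxford, arXiv:1002.1767.

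\bibitem[BDL26]{BDL26} S. Bronstein, C. Davalo, Q. Li, \emph{Anosov representations from cyclic Higgs bundles}, arXiv:2611.14302.

\bibitem[BIW10]{BIW10} M. Burger, A. Iozzi, A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010).

\bibitem[CG93]{CG93} S. Choi, W. Goldman, \emph{Convex real projective structures on closed surfaces are closed}, Proc. Amer. Math. Soc. 118 (1993).

\bibitem[CT23]{CT23} B. Collier, J. Toulisse, \emph{Holomorphic curves in the $6$-pseudosphere and cyclic surfaces}, arXiv:2302.11516.

\bibitem[CTT19]{CTT19} B. Collier, N. Tholozan, J. Toulisse, \emph{The geometry of maximal representations of surface groups into $\SO_0(2,n)$}, Duke Math. J. 168 (2019).

\bibitem[DEa]{DE0} C. Davalo, P. Evans, \emph{On Einstein structures for $\SO_0(p,p+1)$-surface group representations}, preprint.

\bibitem[DEb]{DE1} C. Davalo, P. Evans, \emph{$\G$-Slodowy slices I: Geometric structures}, arXiv:2510.12757.

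\bibitem[DEc]{DE2} C. Davalo, P. Evans, \emph{$\G$-Slodowy slices II: Anosov representations}, 2026.

\bibitem[Eva24]{Eva24} P. Evans, \emph{Geometric structures for the $\G$-Hitchin component}, arXiv:2405.04492.

\bibitem[FG06]{FG06} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[Fil]{Fil} S. Filip, \emph{Uniformization of some weight 3 variations of Hodge structure, the Anosov property, and Lyapunov exponents}, preprint, 2021.

\bibitem[Fin37]{Fin37} P. Finsler, \emph{\"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen}, Comment. Math. Helv. 9 (1937).

\bibitem[GLT88]{GLT88} M. Gromov, H. B. Lawson, W. Thurston, \emph{Hyperbolic $4$-manifolds and conformally flat $3$-manifolds}, Publ. Math. IH\'ES 68 (1988).

\bibitem[Gol88]{Gol88} W. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. 93 (1988).

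\bibitem[GW08]{GW08} O. Guichard, A. Wienhard, \emph{Convex foliated projective structures and the Hitchin component for $\PSL_4(\R)$}, Duke Math. J. 144 (2008).

\bibitem[GW12]{GW12} O. Guichard, A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem[Hit92]{Hit92} N. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992).

\bibitem[KLP17]{KLP17} M. Kapovich, B. Leeb, J. Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. 3 (2017).

\bibitem[Lab17]{Lab17} F. Labourie, \emph{Cyclic surfaces and Hitchin components in rank 2}, Ann. of Math. 185 (2017).

\bibitem[Lus94]{Lus94} G. Lusztig, \emph{Total positivity in reductive groups}, in Lie Theory and Geometry, Progr. Math. 123, 1994.

\bibitem[Thu]{Thu} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes.

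\bibitem[Zha]{Zha} J. Zhang, \emph{Non-maximal Anosov representations from surface groups to $\SO_0(2,3)$}, preprint, 2024.

\bibitem[Zim84]{Zim84} R. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
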